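# The marginal likelihood of general Markov models with three or more states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard Bayesian Information Criterion fails for Bayesian networks on trees whose inner nodes are hidden. The correct approximation of the marginal likelihood is known for binary and for Gaussian variables. We derive it for discrete variables with any number $k\ge3$ of states, including the nucleotide and amino acid models of phylogenetics, on trees with arbitrary degrees. Subject to rank conditions, the true distribution may live on a subforest and may use fewer hidden states than the model. The coefficient of $\log N$ is half of an explicit integer. The formula is false for two states, so the binary case is exceptional. The main tools are an inequality that splits the problem over the hidden nodes and an integrability result for row-wise tensor products of matrices.

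## 1. Introduction

Bayesian comparison of graphical models rests on the marginal likelihood $Z(N)$, the integral of the likelihood of $N$ observations against the prior. For a regular model, Schwarz [9] showed that $\log Z(N)$ is close to the maximal log-likelihood $\hat\ell_N$ minus half the dimension times $\log N$. With hidden variables this has to be replaced by Watanabe's expansion [11]
$$\log Z(N)=\hat\ell_N-\lambda\log N+(\mathfrak m-1)\log\log N+O_p(1).\tag{1}$$
The real log-canonical threshold $\lambda$ and its multiplicity $\mathfrak m$ depend on the true distribution. Their values at generic points of submodels are the input to the singular BIC of Drton and Plummer [5].

Rusakov and Geiger [8] computed these numbers for naive Bayes models with a binary hidden node. Zwiernik [15] computed $\lambda$, and in many cases $\mathfrak m$, for binary general Markov models on trivalent trees. Gaussian latent trees were treated in [4]. Both tree results rely on coordinates in which the parametrization is essentially monomial, and no such coordinates are known for more states. For related models with surplus hidden states there are upper bounds on $\lambda$: see [12] for bipartite networks, [13] for tensor decompositions and [6] for nonnegative matrix factorization. Here we obtain exact values for trees.

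Let $T$ be a tree with root $o$. The leaves are observed. All other nodes, including $o$, are hidden and have at least two children. Node $v$ carries a variable $Y_v$ with $k_v$ states. We assume throughout that
$$3\le k_v\le k_w\qquad\text{whenever $w$ is a child of $v$}.$$
The main example is $k_v\equiv k$. We give the root a formal parent $\mathrm{pa}(o)$ with one state. A parameter $\theta$ consists of a stochastic $k_{\mathrm{pa}(v)}\times k_v$ matrix $\theta_v$ for every node. The *general Markov model* $\mathcal M_T(k)$ is the family of the resulting distributions $p(\theta)$ of the leaves. We assume:

**(A1)** The prior density is bounded above and below by positive constants.

**(A2)** The data are an independent sample from $p^*=p(\theta^*)$, where $\theta^*$ is a parameter of $\mathcal M_T(r)$ with positive entries. Here $1\le r_v\le k_v$ at hidden nodes, $r_v=k_v$ at leaves, and $r_{\mathrm{pa}(o)}=1$.

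For neighbours $v,w$, let $P_{vw}$ be the $r_v\times r_w$ matrix of conditional probabilities of $Y_w$ given $Y_v$ under $\theta^*$. For hidden $v$, let $\rho_1(v)\ge\rho_2(v)\ge\cdots$ be the ranks of these matrices. The formal parent of the root counts as a neighbour, so $\rho_3(v)$ is always defined. Our last assumption is a weak form of the invertibility condition usual in phylogenetics [2].

**(A3)** Every hidden node has two edges of full rank: $\rho_2(v)=r_v$.

An edge is *cut* if its matrix has rank one. A hidden node is *flat* if $\rho_3(v)=1$. It is *critical* if $(k_v,r_v)=(3,1)$, or if $r_v=k_v-1$ and $\rho_3(v)\le2$.

**Theorem 1.** *Assume (A1)–(A3), and suppose that $\rho_3(v)\in\{1,r_v\}$ for every hidden node. Then (1) holds with*
$$\lambda=\frac12\Big(\sum_{v\in T}r_{\mathrm{pa}(v)}(k_v-1)-\sum_{v\ \mathrm{flat}}r_v(r_v-1)\Big).\tag{2}$$
*If no node is critical, then $\mathfrak m=1$.*

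Theorem 1 covers the counterparts of the strata studied in [15]. Choose a subforest in which no hidden node has degree one, and put $r_v=1$ at isolated hidden nodes. On each other component choose a number of hidden states and positive transition matrices of full rank. Every such distribution satisfies the rank conditions.

The next theorem lets the true numbers of states vary within a component.

**Theorem 2.** *Assume (A1), and fix $r$ and a set of edges. The conclusions of Theorem 1 hold for almost every $\theta^*$ with these edges cut that satisfies (A2) and (A3).*

*If $k_v\le4$ at all hidden nodes, they hold for every $\theta^*$ satisfying (A2) and (A3) in which each non-flat node $v$ has, besides two matrices $P_{vw}$ of rank $r_v$, a third with distinct rows.*

For example, take the nucleotide model $k_v\equiv4$ on a trivalent tree with $n$ leaves. Suppose the true distribution has $r\in\{1,2,3,4\}$ states at each hidden node and matrices of full rank. Then
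$$\log Z(N)=\hat\ell_N-\frac{3+3r(2n-3)}2\log N+O_p(1),$$
while the standard BIC always uses $r=4$. For independent binary leaves, (2) would give $n-1$, whereas the true value for $n\ge4$ is $3n/4$ [15]. So the restriction to three or more states is necessary.

Formula (2) also shows that Bayes factors reject surplus hidden states: each extra state at $v$ costs $\frac12r_{\mathrm{pa}(v)}\log N$. We do not treat distributions violating (A3), and we do not determine $\mathfrak m$ when there are critical nodes. Example 7.1 shows that $\mathfrak m>1$ does occur there.

The inequality $\le$ in (2) is easy. It comes from switching off the surplus states, an idea familiar from [12] and, for mixtures, from [7]. The difficulty is that $p^*$ has many other representations: states can be duplicated, matrices can lose rank, and small correlations can multiply along paths. We control all of these at once, without describing the fibre or resolving its singularities.

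Section 2 turns the problem into one about volumes. Section 3 attaches a tensor to each hidden node and proves the easy inequality. Section 4 reduces the other inequality to $k\times k\times k$ tensors with diagonal slices. Section 5 contains the main integrability result, and Section 6 applies it to these tensors. Section 7 completes the proofs.

## 2. Marginal likelihood integrals and volumes

Vectors are rows, and $|\cdot|$ is the Euclidean norm. The symbols $\lesssim$ and $\asymp$ hide constants independent of the small parameter $\varepsilon$ and of the variables of integration. Several definitions involve a constant $K$. Estimates are claimed for every $K$, and $K$ may be enlarged on the right-hand side of an inequality.

### 2.1. The real log-canonical threshold

We use the following consequence of the main theorem of [3].

**Lemma 2.1.** *The volume of a uniformly bounded semialgebraic family of sets, indexed by $\varepsilon>0$, either vanishes for small $\varepsilon$ or is $\asymp\varepsilon^a|\log\varepsilon|^b$, with $a$ rational and $b$ a nonnegative integer.*

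In particular
$$\mathcal V(\varepsilon):=\operatorname{Vol}\{\theta:|p(\theta)-p^*|\le\varepsilon\}\asymp\varepsilon^{2\lambda}|\log\varepsilon|^{\mathfrak m-1}\tag{3}$$
for a unique pair $(\lambda,\mathfrak m)$, and this is the pair in (1) [11, Chapters 6 and 7].

Here the last assertion can be seen directly. The sample proportions satisfy $|\hat p-p^*|=O_p(N^{-1/2})$. The divergence $\mathrm{KL}(\hat p\|p)$ is $\gtrsim|\hat p-p|^2$ everywhere and $\lesssim|\hat p-p|^2$ near $p^*$. Hence $\log Z(N)-\hat\ell_N=\log\mathcal V(N^{-1/2})+O_p(1)$. From now on the prior is uniform.

**Lemma 2.2.** *Let $F,F'\ge0$ be semialgebraic functions on a bounded semialgebraic set. If $F$ is integrable, then so is $F(1+F')^\delta$ for some $\delta>0$.*

*Proof.* Apply Lemma 2.1 to $\{F>1/\varepsilon\}$. Integrability forces $a>1$, so $F\in L^q$ for some $q>1$. For $\{F'>1/\varepsilon\}$ we get $a>0$, so a positive power of $F'$ is integrable. Now use Hölder's inequality. ∎

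### 2.2. Linear estimates

For a matrix $X$ with $k$ rows, put
$$D(X)=\det(XX^T)^{1/2},\qquad D_\varepsilon(X)=\det(XX^T+\varepsilon^2I)^{1/2}\asymp\prod_{j\le k}\max(\sigma_j(X),\varepsilon),$$
where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values. The quantity $D_\varepsilon(X)$ changes by a bounded factor if $X$ is changed by $O(\varepsilon)$, or multiplied by bounded matrices with bounded inverses. We say that $y$ is *$\varepsilon$-spanned* by $X$ if $|uX-y|\le K\varepsilon$ for some $|u|\le K$.

**Lemma 2.3.**

(i) *The set $\{u:|u|\le 2K,\ |uX-y|\le2K\varepsilon\}$ has volume $\lesssim\varepsilon^k/D_\varepsilon(X)$. The reverse inequality holds if $y$ is $\varepsilon$-spanned by $X$.*

(ii) *If $L$ has rank at least two, then $\int_{|u|\le K}|uL|^{-1}du\lesssim\sigma_1^{-1}(1+\log(\sigma_1/\sigma_2))$, where $\sigma_j=\sigma_j(L)$.*

(iii) *If $0<\omega<1$ and $x,x'$ span a parallelogram of area $\Delta$, then $\int_{|u|\le K}|x\cdot u|^{-\omega}|x'\cdot u|^{-\omega}du\lesssim\Delta^{-\omega}$.*

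*Proof.* For (i) and (ii), use singular vectors as coordinate axes. For (iii), rotate so that $x=(x_1,0,\dots,0)$ and $x'=(x_1',x_2',0,\dots,0)$, and integrate $u_2$ first. ∎

## 3. General Markov models with surplus states

### 3.1. The tensor at a hidden node

For an edge $vw$, consider the leaves on the side of $w$. Let $R_{vw}$ and $F_{vw}=P_{vw}R_{vw}$ be the matrices of their true conditional distributions given $Y_w$ and given $Y_v$.

The matrix $R_{vw}$ has rank $r_w$, by induction on the size of the branch. If $w$ is a leaf, it is the identity. Otherwise (A3) gives a neighbour $u\ne v$ of $w$ with $\operatorname{rank}P_{wu}=r_w$. Then $F_{wu}$ has rank $r_w$, and it is a marginal of $R_{vw}$. (The case $r_w=1$ is trivial.)

Let $p_v^*$ be $p^*$ written as a matrix, with columns indexed by the states of the leaves below $v$ and rows by the states of the other leaves. The rank statement has two consequences. First, if $w$ is a child of $v$, then $p_w^*$ and $F_{vw}$ have the same row space. Second, $p_v^*$ is obtained from
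$$S_v=\sum_{j=1}^{r_v}\mathbb P(Y_v=j)\bigotimes_{w\text{ neighbour of }v}(P_{vw})_j\tag{4}$$
by injective linear maps of the factors. Here $(P_{vw})_j$ is the $j$th row. Padding with zeros, we regard $S_v$ as an element of $\mathbb R^{k_v}\otimes\bigotimes_{w\text{ child of }v}\mathbb R^{k_w}$. The first factor belongs to the parent.

Put $f_v=r_v(r_v-1)$ if $v$ is flat, and $f_v=0$ otherwise. Let $\lambda_0$ denote the right-hand side of (2).

### 3.2. Switching off the surplus states

**Proposition 3.1.** $\mathcal V(\varepsilon)\gtrsim\varepsilon^{2\lambda_0}$.

*Proof.* We first show that the fibre of $p^*$ in $\mathcal M_T(r)$ contains a manifold of dimension $\sum f_v$. Delete the cut edges. The components of the resulting forest are independent. By (A3) no hidden node has degree one, so each component with an edge can be directed away from a leaf of $T$. A flat node with $r_v\ge2$ then has one incoming and one outgoing edge.

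At these nodes choose $r_v\times r_v$ matrices $g_v$ near $I$ with row sums one, and put $g_v=I$ elsewhere. On each directed edge replace $P_{vw}$ by $g_v^{-1}P_{vw}g_w$. The matrices remain positive and stochastic, and the distribution of the leaves is unchanged. The outgoing matrix at a flat node has rank $r_v$. So the $g_v$ can be recovered smoothly from the new matrices, working back from the leaves. This gives the manifold.

In $\mathcal M_T(k)$, call the first $r_{\mathrm{pa}(v)}$ rows of $\theta_v$ *active*. The active rows range over a polytope of dimension $\sum r_{\mathrm{pa}(v)}(k_v-1)$. If they form a point of the manifold, padded with zeros, then $p(\theta)=p^*$ whatever the other rows are. Since $p$ is Lipschitz, a neighbourhood of the manifold of width $\asymp\varepsilon$ in the polytope gives the bound. ∎

## 4. The reduction to one hidden node

Fix $k$ and a tensor $S\in\mathbb R^{n_0}\otimes\cdots\otimes\mathbb R^{n_e}$. For $i=1,\dots,k$, let $a_i^0,\dots,a_i^e$ be independent uniform unit vectors in the factors. Let $X$ have rows $a_i^1\otimes\cdots\otimes a_i^e$. Define
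$$\mathcal V_S(\varepsilon)=\int_{[-K,K]^k}\mathbb P\Big(\Big|\sum_it_i\,a_i^0\otimes\cdots\otimes a_i^e-S\Big|\le K\varepsilon\Big)\prod_i|t_i|^{k-1}dt,$$
$$\mathcal G_S(\varepsilon)=\mathbb E\big[D_\varepsilon(X)^{-k}\,\mathbf 1\{\text{all slices of $S$ along factor $0$ are $\varepsilon$-spanned by }X\}\big].$$
Up to constants, both are unchanged by invertible linear maps of the factors, uniformly over compact sets of such maps. The first is symmetric in the factors, and the second depends only on the span of the slices. If $n_0=k$, then $t_ia_i^0$ carries Lebesgue measure, and Lemma 2.3(i) gives
$$\mathcal V_S\lesssim\varepsilon^{k^2}\mathcal G_S\lesssim\mathcal V_S.\tag{5}$$

### 4.1. Splitting the tree

Zhang and Kočka [14] expressed the dimension of a latent tree model through the models at its hidden nodes. The next result is an analogue for volumes. In $\mathcal G_{S_v}$ we take $k=k_v$.

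**Proposition 4.1.** $\displaystyle\mathcal V(\varepsilon)\lesssim\varepsilon^{k_o-1}\prod_{v\ \mathrm{hidden}}\mathcal G_{S_v}(\varepsilon)$.

*Proof.* Let $Q_v$ be the matrix of conditional distributions, under $\theta$, of the leaves below $v$ given $Y_v$. For a leaf, $Q_v=I$. For hidden $v$, its $i$th row is $\bigotimes_w(\theta_wQ_w)_i$, the product being over the children.

Let $E_v$ be the event that $|UQ_v-p_v^*|\le\varepsilon$ for some matrix $U$ with $|U|\le1$. If $|p(\theta)-p^*|\le\varepsilon$, then every $E_v$ holds: take for $U$ the joint distribution of $Y_v$ and the leaves not below $v$. Put
$$J_v=\mathbb E\big[D_\varepsilon(Q_v)^{-k_v}\,\mathbf 1\{E_u\text{ holds for all hidden }u\text{ in the subtree of }v\}\big].$$
For a leaf, $J_v\le1$. We claim that for hidden $v$
$$J_v\lesssim\mathcal G_{S_v}(\varepsilon)\prod_{w\text{ child of }v}J_w.\tag{6}$$

Condition on all parameters below the children $w$, and suppose that $E_w$ holds for each hidden child. The matrix $Q_w$ has at least $k_w$ columns. Let $\tilde Q_w$ be obtained from it by raising the singular values below $\varepsilon$ to $\varepsilon$. By $E_w$, every unit vector in the row space of $p_w^*$ lies within $O(\varepsilon)$ of the row space of $\tilde Q_w$.

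Project orthogonally onto the latter space and choose suitable orthonormal coordinates in it. This gives a map $\Pi_w$ to $\mathbb R^{k_w}$ that is isometric on the row space of $\tilde Q_w$. On the row space of $p_w^*$, it agrees up to $O(\varepsilon)$ with a fixed isometric embedding. For a leaf take $\Pi_w=I$.

A row of $\theta_w$, multiplied by an independent uniform scalar in $[1,2]$, has bounded density in $\mathbb R^{k_w}$. The map $u\mapsto\Pi_w(u\tilde Q_w)$ is bounded, and its determinant has absolute value $\asymp D_\varepsilon(Q_w)$. Hence the directions of the $k_v$ vectors $\Pi_w(\theta_w\tilde Q_w)_i$ are independent and have densities $\lesssim D_\varepsilon(Q_w)^{-1}$ on the sphere. The lengths of these vectors are $\asymp1$, because the rows of $\theta_wQ_w$ are probability vectors.

Form $X$ from these directions. Then $D_\varepsilon(X)\asymp D_\varepsilon(Q_v)$. Apply $\bigotimes_w\Pi_w$ to the inequality defining $E_v$. By Section 3.1, the slices of $S_v$ are then $\varepsilon$-spanned by $X$, up to fixed invertible maps of the factors. So the conditional expectation of $D_\varepsilon(Q_v)^{-k_v}\mathbf 1_{E_v}$ is
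$$\lesssim\mathcal G_{S_v}(\varepsilon)\prod_wD_\varepsilon(Q_w)^{-k_v}\lesssim\mathcal G_{S_v}(\varepsilon)\prod_wD_\varepsilon(Q_w)^{-k_w}.$$
The last step uses $k_v\le k_w$. Different subtrees are independent, so (6) follows.

Finally, condition on everything except $\theta_o$. The probability that $|\theta_oQ_o-p^*|\le\varepsilon$ is $\lesssim\varepsilon^{k_o-1}/D_\varepsilon(Q_o)$. To see this, multiply $\theta_o$ by scalars in $[1,1+\varepsilon]$ and use Lemma 2.3(i). Thus $\mathcal V\lesssim\varepsilon^{k_o-1}J_o$, and (6) finishes the proof. ∎

### 4.2. Passing to three factors

**Lemma 4.2.** *Let $S=\sum_{j\le r}y_j^0\otimes\cdots\otimes y_j^e$, with all vectors nonzero and $n_e\ge2$. Suppose that $y_1^l,\dots,y_r^l$ are independent for some $l\ne e$. Then*
$$\mathcal V_S\lesssim\varepsilon^r\sum_\Lambda\mathcal V_{\Lambda S}$$
*for finitely many orthogonal projections $\Lambda$ of factor $e$ onto hyperplanes. Their normals can be taken from any dense subset of the sphere.*

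*Proof.* By compactness, finitely many normals $\nu$ suffice to ensure that, for any $a_1^e,\dots,a_k^e$, some $\nu$ is bounded away from all $\pm a_i^e$. On the corresponding region, $a_i^e$ is proportional to $\hat a_i+\beta_i\nu$, with $\hat a_i\perp\nu$ a unit vector and $\beta_i$ bounded. Absorb the factor of proportionality in $t_i$. The measure becomes comparable to the one defining $\mathcal V_{\Lambda S}$, times $d\beta$.

The projected constraint does not involve $\beta$. The remaining constraint fixes $\sum_i\beta_it_i\bigotimes_{j<e}a_i^j$ up to $O(\varepsilon)$. Since $S$ has rank $r$ along factor $l$, some $r$ of the vectors $t_ia_i^l$ have smallest singular value $\gtrsim1$. Tensoring them with unit vectors does not decrease this value. So the admissible $\beta$ have volume $\lesssim\varepsilon^r$. ∎

Let $C\subseteq\mathbb R^r$ be a subspace containing $\mathbf 1=(1,\dots,1)$. Write $\mathcal G_C$ for $\mathcal G_S$ when the slices of $S$ span the space of $k\times k$ matrices $\operatorname{diag}(c,0)$, $c\in C$. If $C\subseteq C'$, then $\mathcal G_{C'}\lesssim\mathcal G_C$.

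**Corollary 4.3.** *Choose three neighbours of a hidden node $v$, the first two with $\operatorname{rank}P_{vw}=r_v$. Let $C$ be the column space of the third matrix. Then*
$$\mathcal G_{S_v}\lesssim\varepsilon^{\,r_v\sum_{w\text{ child of }v}(k_w-1)-2r_v(k_v-1)}\,\mathcal G_C.$$

*Proof.* Pass to $\mathcal V_{S_v}$ by (5). Apply Lemma 4.2 repeatedly, reducing the three chosen factors to dimension $k_v$ and all others to dimension one. This takes $\sum_w(k_w-1)-2(k_v-1)$ steps. Generic projections annihilate no vector in (4), and in the chosen factors they are injective on the span of these vectors.

The one-dimensional factors contribute nonzero scalars, which we absorb in the first chosen factor. After changes of basis in the first two factors, the slices along the third span $\{\operatorname{diag}(c,0):c\in C\}$. Apply (5) to the third factor. ∎

## 5. An integrability result

In this section $A$ and $B$ are $k\times k$ matrices whose first columns consist of ones and whose other entries lie in $[-K,K]$. The $i$th row of $X$ is the tensor product of their $i$th rows. Let $\Delta$ be the largest area of a parallelogram spanned by $\nu\operatorname{adj}A$ and $\nu'\operatorname{adj}B$, over unit vectors $\nu,\nu'$. For $s\in\{1,2\}$ and $0<\omega<1$, put
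$$w_s=D(X)^{-(k-s)}\Delta^{-(s-1)},\qquad d\mu_\omega=|\det A\det B|^{-\omega}\,dA\,dB.$$

**Proposition 5.1.** *Let $k\ge4$. There is $q>1$ such that $\int w_s^q\,d\mu_\omega<\infty$ for every $\omega<1$.*

It will be important that $q$ does not depend on $\omega$. The proof uses an explicit form of Witt cancellation.

**Lemma 5.2.** *Let $c=(c_1,\dots,c_n)$ be bounded and put $c_0=1-\sum_{l\ge1}c_l$. Suppose that $c_j\ge1/(n+1)$, where $0\le j\le n$. Then*
$$\operatorname{diag}(c)-c^Tc=g^T\operatorname{diag}\big((c_l)_{l\ne j}\big)g$$
*with $g$ and $g^{-1}$ bounded.*

*Proof.* Consider vectors $(x_0,\dots,x_n)$ modulo constants, and put $\bar x=\sum c_lx_l$. Normalizing by $x_0=0$ shows that the left side is the matrix of the form $\sum c_l(x_l-\bar x)^2$. Now normalize by $\bar x=0$, and set $\tilde x_l=x_l-x_j\sqrt{c_j}/(1+\sqrt{c_j})$ for $l\ne j$. Expansion gives
$$\sum_{l\ne j}c_l\tilde x_l^2=\sum_lc_lx_l^2,\qquad\sum_{l\ne j}c_l\tilde x_l=-\sqrt{c_j}\,x_j.$$
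The first identity is the congruence, and the second bounds the inverse of $x\mapsto\tilde x$. ∎

### 5.1. Coordinates for the last row

Put $m=k-1$. Subtract multiples of the first columns so that the first rows of $A$ and $B$ become $(1,0,\dots,0)$. This changes $D(X)$ and $\Delta$ by bounded factors. Write the other rows as $(1,a_l)$ and $(1,b_l)$, for $l=1,\dots,m$. Let $Y$ have rows $y_l=(a_l,b_l)\in\mathbb R^{2m}$, and let $W$ have rows $a_l\otimes b_l$. Then $D(X)\asymp D([Y,W])$.

Let $A',B',Y'$ have rows $a_l,b_l,y_l$ with $l<m$. Outside a null set we can write
$$y_m=cY'+y,\qquad a_m=c_AA'+\alpha\nu_A,\qquad b_m=c_BB'+\beta\nu_B.$$
Here $y$ is orthogonal to the rows of $Y'$, and $\nu_A,\nu_B$ are unit normals to the rows of $A',B'$.

Put $H=(A'A'^T)^{-1}+(B'B'^T)^{-1}$. Orthogonality of $y$ means that
$$(c_A-c)A'A'^T=-(c_B-c)B'B'^T.$$
Write the common value as $\gamma H^{-1/2}$, with $\gamma\in\mathbb R^{m-1}$. Then
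$$c_A-c_B=\gamma H^{1/2},\qquad|y|^2=\alpha^2+\beta^2+|\gamma|^2,\qquad dy_m=D(Y')\,dc\,d\alpha\,d\beta\,d\gamma.$$

Put $\xi=|A'^T(\operatorname{diag}(c)-c^Tc)B'|$. For bounded $c$ we have
$$\begin{gathered}|\det A|=D(A')|\alpha|,\qquad|\det B|=D(B')|\beta|,\\ \Delta\gtrsim D(A')D(B')|\gamma H^{1/2}|,\qquad D(X)\gtrsim D(Y')(|y|+\xi).\end{gathered}\tag{7}$$
The equalities are clear. For the bound on $\Delta$, note that the last $m$ coordinates of $(0,\nu_A)\operatorname{adj}A$ are $\pm D(A')(-c_A,1)$, and likewise for $B$.

For the last bound, take $x=(-c,1)$, so that $xY=y$. Then
$$D([Y,W])^2=D(Y)^2\det\big(I+W^T(YY^T)^{-1}W\big)\ge D(Y)^2\Big(1+\frac{|xW|^2}{|xY|^2}\Big).$$
It remains to note that $D(Y)=D(Y')|y|$ and $|xW|=\xi+O(|y|)$.

### 5.2. Proof of Proposition 5.1

Here $m\ge3$. By symmetry we may assume that $Y'$ maximizes $D$ among all choices of $m-1$ rows of $Y$. Then $|c_l|\le1$ for all $l$.

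Use (7) with $|y|\ge|\gamma|$. This bounds $w_s$ by a semialgebraic function of $(Y',c,\gamma)$ alone, and $\int|\alpha\beta|^{-\omega}d\alpha\,d\beta$ is finite. By Lemma 2.2 it therefore suffices to prove that
$$F_s=D(Y')^{-(m-s)}\,\big(D(A')D(B')\big)^{-s}\,|\gamma H^{1/2}|^{-(s-1)}\,(|\gamma|+\xi)^{-(m+1-s)}$$
is integrable over bounded sets. This function does not involve $\omega$.

**Integration in $\gamma$.** Use polar coordinates in $\mathbb R^{m-1}$. For $s=1$, the integral of the last two factors is $\lesssim\xi^{-1}$. For $s=2$, Lemma 2.3(ii) bounds it by $\xi^{-1}\sigma_1(H)^{-1/2}$ times a logarithm of $2\sigma_1(H)/\sigma_2(H)$.

**Integration in $c$.** Split the domain according to an index $j$ with $c_j\ge1/m$, and use $t=(c_l)_{l\ne j}\in\mathbb R^{m-1}$ as coordinates. For fixed $t$, take $gY'$ as the new variable $Y'$, with $g$ from Lemma 5.2. Then $\xi$ becomes $|\sum_lt_l\,a_l\otimes b_l|$. The measure and the other terms change by bounded factors. By Lemma 2.3(ii), $\int\xi^{-1}dt$ is at most $(\max_{l<m}|a_l||b_l|)^{-1}$ times another logarithm.

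Both logarithms can be dropped by Lemma 2.2. We are left with
$$D(Y')^{-(m-s)}\big(D(A')D(B')\big)^{-s}\,\sigma_1(H)^{-(s-1)/2}\,\big(\max_{l<m}|a_l||b_l|\big)^{-1}.\tag{8}$$

**Integration in $Y'$.** Let $\alpha_l,\beta_l,\delta_l$ be the distances of $a_l,b_l,y_l$ from the spans of their predecessors. Their products over $l<m$ are $D(A'),D(B'),D(Y')$. Moreover
$$\sigma_1(H)^{-1/2}\le(\alpha_{m-1}\beta_{m-1})^{1/2}.$$

Given the earlier rows, $\delta_l$ is the length of the projection of $y_l$ to a space of dimension $2m-l+1$. The numbers $\alpha_l,\beta_l$ are the lengths of its projections to two orthogonal subspaces of this space, each of dimension $m-l+1$. Hence $\int(\alpha_l\beta_l)^{-x_l}\delta_l^{-(m-s)}dy_l$ is bounded, uniformly in the earlier rows, provided that
$$x_l<m-l+1\qquad\text{and}\qquad2x_l<m-l+1+s.\tag{9}$$
We integrate the rows from last to first, in three cases.

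*Case $s=1$.* Bound the maximum in (8) below by $(\alpha_1\beta_1)^{2/3}(\alpha_2\beta_2)^{1/3}$. Then $x_1=5/3$, $x_2=4/3$, and the other $x_l$ equal $1$. These satisfy (9) because $m\ge3$.

*Case $s=2$, $m\ge4$.* The same bound gives $x_1=8/3$, $x_2=7/3$, $x_{m-1}=3/2$, and $x_l=2$ otherwise. Again (9) holds.

*Case $s=2$, $m=3$.* Bound the maximum below by $(\alpha_1\beta_1)^{1/3}(|a_2||b_2|)^{2/3}$. Then $x_1=7/3$, which satisfies (9).

For the second row, let $a_\parallel,b_\parallel$ be the components of $a_2,b_2$ along $a_1,b_1$. Then $\delta_2^2=\alpha_2^2+\beta_2^2+\zeta^2$, where $\zeta$ is a linear form of norm one in $(a_\parallel,b_\parallel)$. The integrand for this row is
$$(\alpha_2\beta_2)^{-3/2}\delta_2^{-1}(|a_2||b_2|)^{-2/3}\le(\alpha_2\beta_2)^{-15/8}\cdot|\zeta|^{-1/4}|a_\parallel b_\parallel|^{-2/3}.$$
The first factor is locally integrable on $\mathbb R^2\times\mathbb R^2$. The second has uniformly bounded integral by Hölder's inequality, since $\frac14+\frac23<1$. ∎

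### 5.3. An additional polynomial weight

**Corollary 5.3.** *Let $k\ge4$. Consider polynomials $h$ of bounded degree in the free entries of the first $k-1$ columns of $A$ and $B$, with coefficient norm $\gtrsim1$. There is $\kappa>0$ such that, for every $\omega<1$, the integral $\int w_s|h|^{-\kappa}d\mu_\omega$ is bounded uniformly in $h$.*

*Proof.* By Proposition 5.1 and Hölder's inequality, we may omit $w_s$. Let $D_A,D_B$ be the volumes spanned by the first $k-1$ columns. Integrating the last columns out of $\mu_\omega$ leaves a density $\lesssim(D_AD_B)^{-1}$. This function lies in $L^{3/2}$, because $D_A$ and $D_B$ are products of distances to subspaces of codimension at least two.

For $h$ of degree at most $n$ and coefficient norm $\gtrsim1$, the set $\{|h|\le\delta\}$ in a cube has volume $\lesssim\delta^{1/n}$ [1]. A second use of Hölder's inequality finishes the proof. ∎

## 6. The case of diagonal slices

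Let $k\ge3$, $1\le r\le k$ and $d=k-r$. We write $\langle\cdots\rangle$ for the linear span.

**Proposition 6.1.** *The following hold for every $\eta>0$.*

(i) $\mathcal G_{\langle\mathbf 1\rangle}\lesssim\varepsilon^{2r(k-1)-r(r-1)-\eta}$.

(ii) *If $r\ge2$, then $\mathcal G_{\langle\mathbf 1,z\rangle}\lesssim\varepsilon^{2r(k-1)-\eta}$ for almost every $z\in\mathbb R^r$.*

(iii) *If $r\ge3$ and $d=1$, then $\mathcal G_{\langle\mathbf 1,z,z'\rangle}\lesssim\varepsilon^{2r(k-1)}$ for almost every $(z,z')$.*

*In (i) and (ii) one can take $\eta=0$ if $d=0$, or if $d\ge2$ and $k\ge4$.*

### 6.1. Averaging over the true tensor

In (i), put $s=1$ and $M^z=\operatorname{diag}(\mathbf 1,0)$; there is no variable $z$. In (ii) and (iii), put $s=2$ and $M^z=(\operatorname{diag}(\mathbf 1,0),\operatorname{diag}(z,0))$, and fix $z_0$ with distinct entries. In (iii), also fix $z'\notin\langle\mathbf 1,z_0\rangle$. Let $C(z)$ be the subspace in the statement.

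Consider the $s$-tuples of $k\times k$ matrices whose columns together span an $r$-dimensional space, and whose rows do too. They form a manifold $\mathcal N$ of dimension $sr^2+2rd$. The map
$$(g,g',z)\mapsto gM^zg',\qquad g,g'\in GL_k,$$
is a submersion to $\mathcal N$ at $(I,I,z_0)$. Indeed, $g$ and $g'$ move the two spaces and the first matrix freely. Conjugation of the leading block then moves the off-diagonal entries of the second matrix, and $z$ moves its diagonal.

Let $\mathcal U$ be the image of a small neighbourhood of $(I,I,z_0)$. Define the *tube* to be the set of $(a_i,b_i,c_i)_{i\le k}$, with unit vectors $a_i,b_i\in\mathbb R^k$ and bounded $c_i\in\mathbb R^s$, such that $\sum_ic_i\otimes a_i\otimes b_i$ lies within $K\varepsilon$ of some $gM^zg'\in\mathcal U$. Let $X$ have rows $a_i\otimes b_i$. In (iii) we also require that $g\operatorname{diag}(z',0)g'$ be $\varepsilon$-spanned by $X$. Put
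$$I(\varepsilon)=\int_{\rm tube}D(X)^{-(k-s)}.$$

The action of $(g,g')$ changes $\mathcal G$ only by constants. So we may average over $(g,g',z)$, and hence over $\mathcal U$. Lemma 2.3(i) trades $D_\varepsilon(X)^{-s}$ for $\varepsilon^{-sk}$ times an integral over the $c_i$. A ball of radius $K\varepsilon$ meets $\mathcal U$ in measure $\lesssim\varepsilon^{\dim\mathcal N}$. Therefore
$$\int_{z\text{ near }z_0}\mathcal G_{C(z)}(\varepsilon)\,dz\lesssim\varepsilon^{sr^2+2rd-sk}\,I(\varepsilon).\tag{10}$$

**Lemma 6.2.** *We have $I(\varepsilon)\lesssim\varepsilon^{sd-\eta}$ for every $\eta>0$. One can take $\eta=0$ if $d=0$, if $d\ge2$ and $k\ge4$, and in case (iii).*

This lemma implies Proposition 6.1. The exponent $sr^2+2rd-sk+sd$ equals $2r(k-1)-r(r-1)$ for $s=1$, and $2r(k-1)$ for $s=2$. This proves (i).

In (ii) and (iii), Fatou's lemma shows that, for almost every $z$ and each integer $K$, the required bound holds along some sequence $\varepsilon\to0$. By (5) the same is true of the corresponding bound for $\mathcal V_S$. Replacing spheres by balls exhibits $\mathcal V_S$ as the volume of a semialgebraic family. So Lemma 2.1 extends the bound to all small $\varepsilon$. Countably many values of $\eta$ suffice, and in (iii) we finish with Fubini's theorem.

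It remains to prove Lemma 6.2.

### 6.2. Determinants on the tube

By compactness, the tube is covered by finitely many pieces of the following kind: after a linear change of coordinates in each of the three factors, the first coordinate of every $a_i,b_i,c_i$ is comparable in size to its length. We choose these changes generically and shrink $\mathcal U$. Then the leading $r\times r$ block of the first matrix of each element of $\mathcal U$ has bounded inverse.

On one piece, scale $a_i$ and $b_i$ to have first coordinate one. They are then the rows of matrices $A,B$ as in Section 5. Write $c_i=t_i$ if $s=1$, and $c_i=t_i(1,u_i)$ if $s=2$. In the second case $u_i$ is bounded and $dc_i=|t_i|\,dt_i\,du_i$. The slices are
$$M_0=A^T\operatorname{diag}(t_i)B,\qquad M_1=A^T\operatorname{diag}(t_iu_i)B.$$

Order the terms so that $|t_1|\ge\cdots\ge|t_k|$. On the tube $|t_r|\gtrsim1$. If $d=0$, then $A$ has bounded inverse, so $D(X)\gtrsim1$ and $I\lesssim1$. Assume from now on that $d\ge1$.

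Put $\tau_i=\max(|t_i|,\varepsilon)$. Replacing $t_i$ by $\pm\tau_i$, with the same sign, changes the slices by $O(\varepsilon)$. The matrices $M_0$, $[M_0,M_1]$ and $[M_0^T,M_1^T]$ are within $O(\varepsilon)$ of rank $r$, so each has $D\lesssim\varepsilon^d$. After the replacement,
$$D([M_0,M_1])=|\det A|\,D([B,\operatorname{diag}(u)B])\prod\tau_i\ge|\det A|\,D([B,u^T])\prod\tau_i,$$
and symmetrically for the transposes. Thus on the tube
$$\Phi\lesssim\prod_{i>r}\Big(\frac\varepsilon{\tau_i}\Big)^s,\qquad\text{where }\Phi=|\det A\det B|\,\big(D([A,u^T])D([B,u^T])\big)^{s-1}.\tag{11}$$

We have $D([A,u^T])^2=(\det A)^2+|(\operatorname{adj}A)u^T|^2$. So for $s=2$, Lemma 2.3(iii) gives
$$\int\Phi^{-\omega}du\lesssim|\det A\det B|^{-\omega}\Delta^{-\omega}.\tag{12}$$

By (11), the indicator of the tube is $\lesssim\Phi^{-\omega}\prod_{i>r}(\varepsilon/\tau_i)^{s\omega}$. If $k\ge4$, then (12), the bound $\Delta^{-\omega}\lesssim\Delta^{-1}$ and Proposition 5.1 give
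$$I(\varepsilon)\lesssim\prod_{i>r}\int_{-K}^K|t_i|^{s-1}(\varepsilon/\tau_i)^{s\omega}dt_i\lesssim\varepsilon^{sd\omega}.\tag{13}$$
Since $\omega<1$ is arbitrary, this proves the first claim of Lemma 6.2 for $k\ge4$.

### 6.3. Removing the logarithms

Let $k\ge4$. Suppose that on the tube we also have
$$|h|^L\lesssim\varepsilon/\tau_{r+1},\tag{14}$$
where $L$ is fixed and $h$ is a polynomial as in Corollary 5.3, possibly depending on $t$. We may then multiply our bound on the indicator by $|h|^{-\kappa}(\varepsilon/\tau_{r+1})^{\kappa/L}$.

Since $\tau_{r+1}\ge\tau_i$ for $i>r$, the exponent $s\omega$ in (13) improves to $s\omega+\kappa/(Ld)$. The number $\kappa$ does not depend on $\omega$, so we can make this exponent greater than $s$. Each integral in (13) is then $\lesssim\varepsilon^s$, and $I\lesssim\varepsilon^{sd}$. We now find $h$ in the two cases required.

**The case $d\ge2$.** The leading minor of $M_0$ of order $r+1$ is $O(\varepsilon)$. By the Cauchy–Binet formula, (14) holds with $L=1$ and
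$$h=\sum_{|J|=r+1}\pm\frac{\prod_{i\in J}\tau_i}{\tau_1\cdots\tau_{r+1}}\det A_J\det B_J.$$
Here $A_J,B_J$ consist of the rows in $J$ and the first $r+1\le k-1$ columns.

The polynomial $\det A_J\det B_J$ involves only the rows in $J$, and it has a monomial involving all of them. So these polynomials are linearly independent. One coefficient in the sum is $\pm1$, and hence $h$ has norm $\gtrsim1$.

**Case (iii).** We use Strassen's commutation equations [10]. Let $h$ be the product of all $r\times r$ minors of the first $r=k-1$ columns of $A$ and of $B$. We may assume that $\varepsilon$ is smaller than a small multiple of a high power of $|h|$, since otherwise (14) is trivial.

The leading $r\times r$ blocks of the three matrices in the definition of the tube span a space
$$\mathcal W=\{g_1\operatorname{diag}(c)g_2:c\in\langle\mathbf 1,z,z'\rangle\},$$
where $g_1,g_2$ and their inverses are bounded. Hence
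$$N_1N_0^{-1}N_2=N_2N_0^{-1}N_1\tag{15}$$
for all $N_0,N_1,N_2\in\mathcal W$ with $N_0$ invertible.

Let $a_i',b_i'$ be the first $r$ coordinates of $a_i,b_i$. On the tube there are bounded linear forms $\phi_i$ on $\mathcal W$, with $|\phi_i|\gtrsim|t_i|$, such that
$$N=\sum_i\phi_i(N)\,a_i'\otimes b_i'+O(\varepsilon|N|)\qquad(N\in\mathcal W).$$
Choose a unit $N_0\in\mathcal W$ with $|\det N_0|\gtrsim1$ and $|\phi_i(N_0)|\gtrsim|\phi_i|$ for all $i$. This is possible because, in bounded degree, the norm of a product of polynomials is comparable to the product of the norms. Choose orthonormal $N_1,N_2\in\ker\phi_k$.

For the rest of this argument, constants may include fixed powers of $|h|^{-1}$. Change bases so that $a_i'$ and $b_i'$ are the standard basis vectors for $i\le r$. By Cramer's rule, all coordinates of $x=a_k'$ and $x'=b_k'$ have size $\asymp1$. Up to $O(\varepsilon)$, the matrices $N_1,N_2$ are diagonal, and $N_0$ is a diagonal matrix plus $\phi_k(N_0)\,x\otimes x'$.

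Since $N_1,N_2$ were orthonormal, there are $i\ne j$ with
$$|(N_1)_{ii}(N_2)_{jj}-(N_2)_{ii}(N_1)_{jj}|\gtrsim1.$$
The $(i,j)$ entry of (15) now gives $(N_0^{-1})_{ij}=O(\varepsilon)$. On the other hand, with all $\phi_l$ evaluated at $N_0$, the formula for the inverse of a rank-one update gives
$$(N_0^{-1})_{ij}=-\frac{\phi_k\,x_ix_j'}{\phi_i\phi_j\big(1+\phi_k\sum_{l\le r}x_lx_l'/\phi_l\big)}+O(\varepsilon).$$
The denominator is bounded, so $|t_k|\lesssim\varepsilon$. Restoring the powers of $|h|$, we obtain (14).

### 6.4. Three states

It remains to prove the first claim of Lemma 6.2 for $k=3$. We use the coordinates of Section 5.1 with $m=2$, so that $c$ and $\gamma$ are scalars.

**The case $r=2$.** The leading $2\times2$ minor of $M_0$ has size $\gtrsim1$. By the Cauchy–Binet formula we can number the rows so that $|a_1|,|b_1|\gtrsim1$. Then $c$ is bounded, $H\asymp1$ and $\xi\asymp|c(1-c)|$. By (7) and (12), the bound (13) holds provided that
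$$\int|\alpha\beta|^{-\omega}|\gamma|^{-(s-1)\omega}\big(|\alpha|+|\beta|+|\gamma|+|c(1-c)|\big)^{-(3-s)}d\alpha\,d\beta\,d\gamma\,dc<\infty.$$
Distribute the exponent $3-s$ among the four terms in the bracket. They can absorb any exponents below $1-\omega$, $1-\omega$, $1-(s-1)\omega$ and $1$. These add up to $4-(s+1)\omega>3-s$, so the integral is finite.

**The case $r=1$.** Here $s=1$ and $|\sum t_i|\gtrsim1$. Divide $t$ by $\sum t_i$, and let $c\in\mathbb R^2$ now denote the weights of the two rows other than $(1,0,0)$. The Schur complement of the leading entry of $M_0$ is $O(\varepsilon)$. It is proportional to $\sum_{l,j}(\operatorname{diag}(c)-c^Tc)_{lj}\,a_l\otimes b_j$. Changing variables by Lemma 5.2, as in Section 5.2, we get
$$I(\varepsilon)\lesssim\int D(Y)^{-2}\,\mathbf 1\{|t_1a_1\otimes b_1+t_2a_2\otimes b_2|\le K\varepsilon\}\,dt\,dY\lesssim\varepsilon^{2\omega}\int D(Y)^{-2}D(W)^{-\omega}dY.$$

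Let $\zeta$ be the component of $y_2$ along $y_1$. Then
$$D(Y)=|y_1|\,|(\alpha,\beta,\gamma)|,\qquad D(W)\gtrsim|a_1||b_1|\,|\zeta|\min(|\alpha|,|\beta|).$$
For the second bound, note that the component of $a_2$ along $a_1$, or that of $b_2$ along $b_1$, has size at least $|\zeta|/\sqrt2$. The integral in $(\alpha,\beta,\gamma,\zeta)$ converges because $\omega<1$. The integral in $y_1\in\mathbb R^4$ converges because $2+2\omega<4$.

This completes the proofs of Lemma 6.2 and Proposition 6.1. ∎

## 7. Proof of Theorems 1 and 2

**Step 1.** Suppose that at each hidden node we can choose three neighbours as in Corollary 4.3 such that
$$\mathcal G_C\lesssim\varepsilon^{2r_v(k_v-1)-f_v-\eta}\tag{16}$$
for every $\eta>0$, and for $\eta=0$ if $v$ is not critical. The exponents in Proposition 4.1 and Corollary 4.3 add up to
$$k_o-1+\sum_{v\text{ hidden}}\Big(r_v\sum_{w\text{ child of }v}(k_w-1)-f_v\Big)=2\lambda_0.$$
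Together with Proposition 3.1, this gives
$$\varepsilon^{2\lambda_0}\lesssim\mathcal V(\varepsilon)\lesssim\varepsilon^{2\lambda_0-\eta}$$
for every $\eta>0$, and for $\eta=0$ if no node is critical. By (3), $\lambda=\lambda_0$, and in the latter case $\mathfrak m=1$. So it is enough to check (16).

**Step 2 (Theorem 1).** Choose three neighbours of largest rank. If $v$ is flat, then $C=\langle\mathbf 1\rangle$, and (16) is Proposition 6.1(i). Otherwise $C=\mathbb R^{r_v}$, which contains a subspace to which (ii) applies. This gives (16), except for the claim $\eta=0$ at a non-critical node with $d=1$. There $r_v\ge3$, and $C$ contains a subspace to which (iii) applies.

**Step 3 (Theorem 2).** Flat nodes are treated as in Step 2. Draw $\theta^*$ uniformly from the parameters with the prescribed cut edges. The marginal distribution of each node has a density. Hence so do the joint table of each remaining edge and both of its conditional matrices.

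At a non-flat node, choose three neighbours of largest rank. The first column $z$ of the third matrix has a density in $\mathbb R^{r_v}$. If $\rho_3(v)\ge3$, so does the pair $(z,z')$ of its first two columns. Parts (ii) and (iii) of Proposition 6.1 now give (16) almost surely.

For the second claim, let $k_v\le4$. If $\rho_3(v)=r_v$, Step 2 applies. Otherwise use the third matrix with distinct rows, so that $C$ contains a vector $z$ with distinct entries.

If $r_v\le3$, any two such vectors differ by a fractional linear transformation. So their spaces $\langle\mathbf 1,z\rangle$ differ by an invertible diagonal matrix, and Proposition 6.1(ii) holds for all of them. This gives (16), since a node with $d=1$ and $\rho_3(v)<r_v\le3$ is critical.

Finally, let $r_v=k_v=k$. If $I$ and $\operatorname{diag}(z)$ are $\varepsilon$-spanned by $X$, then the matrices with rows $a_i$ and $b_i$ have bounded inverses, and the coefficients representing $I$ are bounded away from zero. It follows that each $a_i$ and $b_i$ is within $O(\varepsilon)$ of an eigenvector of $\operatorname{diag}(z)$, that is, of a coordinate axis. Since also $D(X)\gtrsim1$, we get $\mathcal G_C\lesssim\varepsilon^{2k(k-1)}$. This is (16). ∎

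**Example 7.1.** Let $T$ consist of a root and two leaves, with $k_v\equiv k$ and $r_o=k-1$. The root is flat and critical, and (2) gives $2\lambda=k^2-1$. Here $p=A^T\operatorname{diag}(\pi)B$ with stochastic $A,B$, so
$$\det p=\pi_1\cdots\pi_k\det A\det B.$$
Take a point of the fibre where $\pi_k=0$ and the last rows of $A$ and $B$ are the averages of the other rows. Near it, the functions $\pi_k,\det A,\det B$, together with $k^2-2$ coordinates of $p$ along the hypersurface $\det p=0$, are part of a coordinate system. Hence $\mathcal V(\varepsilon)\gtrsim\varepsilon^{k^2-1}|\log\varepsilon|^2$, and $\mathfrak m\ge3$.
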